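\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sos}[1]{\left\|#1\right\|_{\mathrm{sos}}}
\newcommand{\nf}[1]{\left\|#1\right\|_{\circ}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Corr}{Corr}
\allowdisplaybreaks

\title{Strongly Refuting Random and Semirandom CSP\\ without Logarithms}
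\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many constraints does degree-$O(\ell)$ sum-of-squares (SoS) need in order to refute a constraint satisfaction problem? Chan, d'Orsi and Xu showed that it certifies the $t$-wise independent value of any random $k$-CSP from $n^{t/2}/\ell^{t/2-1}$ constraints, times a factor $\log n$ or $\sqrt{\log n}$. Schmidhuber and Hastings removed such factors for uniformly random hypergraphs with uniformly random signs and $\ell\le n^{1-\Omega(1)}$. For arbitrary hypergraphs a factor $\log n$ has remained.

We show that $O(\eps^{-2}n^{t/2}/\ell^{t/2-1})$ constraints suffice for error $\eps$, for all $t\ge2$ and all $1\le\ell\le n$, over any domain and without literals. The same density suffices in the semirandom model, where the hypergraph is arbitrary. In particular, we remove the logarithm from semirandom XOR refutation, and for odd arity we improve $\eps^{-4}$ to $\eps^{-2}$.

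These results follow from one bound on the SoS norm of a randomly signed polynomial with arbitrary coefficients. Its proof tracks the log-determinant of a moment matrix under reweighting and Gaussian smoothing. It uses no Kikuchi matrix and no trace method.
\end{abstract}

\tableofcontents

\section{Introduction}

Refuting random constraint satisfaction problems is a basic task of average-case complexity \cite{Fei02}. A $k$-CSP consists of a finite domain $D$ and a set $\cR$ of $k$-ary relations on $D$. An instance $\cI$ on $n$ variables is a list of constraints $(\sigma_i,R_i)$, each with a scope $\sigma_i:[k]\to[n]$ and a relation $R_i\in\cR$. The value $\Val_\cI(x)$ of $x\in D^n$ is the fraction of $i$ with $x\circ\sigma_i\in R_i$. A strong refutation certifies that $\max_x\Val_\cI(x)$ is bounded away from $1$.

A long line of work \cite{AOW15,RRS17,KMOW17,WAM19} has located the number of constraints at which SoS of degree $O(\ell)$ can use the $t$-wise statistics of an instance. Up to logarithmic factors it is
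\[
m_t=m_t(n,\ell):=\frac{n^{t/2}}{\ell^{t/2-1}} .
\]
These factors matter, because at a given density they multiply $\ell$, and $\ell$ is the exponent of the running time.

Chan, d'Orsi and Xu \cite{CDX26} extended this picture to all CSPs, with or without literals. Suppose the relations are drawn from a distribution $\rho$ on $\cR$. Let
\[
\opt_t(\rho):=\max\ \E_{R\sim\rho}\mu^R(R),
\]
where the maximum is over distributions $\nu$ on $D$ and families $(\mu^R)_{R\in\cR}$ of distributions on $D^k$ whose $t$-wise marginals all equal $\nu^t$. Their main upper bound \cite[Theorem~1.4]{CDX26} says that SoS of degree $O(\ell)+O_\eps(1)$ certifies $\opt_t(\rho)+\eps$ on a random instance. It requires $C_\eps m_t\log n$ constraints for even $t$, and $C_\eps m_t\sqrt{\log n}$ for odd $t$.

\subsection{Our Upper Bound Results}

\paragraph{Random instances.} We remove the logarithm for every $t$ and every $\ell$. Formal definitions are in Section~\ref{sec:prelim}.

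\begin{theorem}\label{thm:random}
For every $k$ and $D$ there is $C$ such that the following holds for all $\rho$, $2\le t\le k$, $1\le\ell\le n$ and $0<\eps\le1$. Let $\cI$ be a $\rho$-random instance with
\[
m\ge C\eps^{-2}m_t
\]
expected constraints. With probability at least $1-C/n$, every pseudo-expectation for $\cI$ of degree at least $6t\ell+C\eps^{-2}$ satisfies
\[
\pE\Val_\cI\le\opt_t(\rho)+\eps+C/n .
\]
With the same probability, this bound on $\max_x\Val_\cI(x)$ is certified by an algorithm running in time $n^{O_{k,D}(\ell)}$, with no dependence on $\eps$ in the exponent.
\end{theorem}

\paragraph{Semirandom instances.} The same density suffices when the scopes are chosen by an adversary. The marginals then need not be products, so we compare with
\[
\opt^*_t(\rho):=\max\Big\{\E_{R\sim\rho}\mu^R(R)\ :\ \text{all the $\mu^R$ have the same $t$-wise marginals}\Big\}.
\]

\begin{theorem}\label{thm:semi}
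Let $C,\rho,t,\ell,\eps$ be as in Theorem~\ref{thm:random}. Fix any $m\ge C\eps^{-2}m_t$ scopes, and give them independent relations from $\rho$. With probability at least $1-C/n$, every pseudo-expectation for $\cI$ of degree $\max(6t\ell,2k)$ satisfies
\[
\pE\Val_\cI\le\opt^*_t(\rho)+\eps .
\]
\end{theorem}

For a predicate with uniformly random literals, $\opt_t^*$ is the largest acceptance probability under a $t$-wise uniform distribution. (Undo the literals in each $\mu^R$ and average.) For $t=k$ this is the acceptance probability of a random assignment. So semirandom $k$XOR is certified to have value at most $\frac12+\eps$ from $O_k(\eps^{-2}m_k)$ constraints.

\paragraph{The norm bound.} Both theorems come from the next one, which is our main technical result. For a real polynomial $f$, let $\sos f$ be the maximum of $|\pE f|$ over pseudo-expectations of degree $6t\ell$ on $[-1,1]^n$.

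\begin{theorem}\label{thm:norm}
For every $t\ge2$ there is $C_t$ such that the following holds for all $1\le\ell\le n$. Let $E$ be any finite multiset of tuples in $[n]^t$, let $a\in\mathbb R^E$, and let $(\xi_e)_{e\in E}$ be independent uniform signs or independent standard Gaussians. Then
\[
\E\sos{\sum_{e\in E}a_e\xi_e\,x_{e_1}\cdots x_{e_t}}\ \le\ C_t\,\|a\|_2\sqrt{\frac{n^{t/2}}{\ell^{t/2-1}}}\,.
\]
\end{theorem}

\paragraph{What remains open.} We prove no new lower bound. Take $m=\Delta n$ with $\Delta$ large, and fix $2\le t<k$ and $\eps$. Theorem~\ref{thm:random} certifies $\opt_{t+1}(\rho)+\eps$ in degree $O(1+n/\Delta^{2/(t-1)})$. By \cite[Theorem~1.2]{CDX26}, the SoS value is at least $\opt_t(\rho)-o(1)$ up to degree $\Omega(n/(\Delta^{2/(t-1)}\log\Delta))$. The only remaining gap is this factor $\log\Delta$, and we do not close it.

\subsection{Related Work}

The closest result is due to Schmidhuber and Hastings \cite{SH26a}. They refute random $k$XOR, and predicates with uniformly random literals, from $C_{k,\delta}\eps^{-2}m_k$ constraints. They need uniformly random scopes and $\ell\log n\le n^{1-\delta}$, and for odd arity also $\ell/n\lesssim\eps^{12}$. We expect that their theorem, combined with symmetrization, gives Theorem~\ref{thm:random} in that range. Our results cover all $\ell$ and $\eps$ and, more importantly, all hypergraphs. Earlier bounds without logarithms concern random instances at constant degree \cite{dT23,CDX26} and dense tensor PCA \cite{KX26}.

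The semirandom model is due to Feige \cite{Fei07}. Refutation in this model was developed in \cite{AGK21,GKM22,HKM23}. The best previous bound we know is that of Hsieh, Kothari and Mohanty \cite{HKM23}. It requires $m\gtrsim\eps^{-2}m_k\log n$ for even $k$ and $m\gtrsim\eps^{-4}m_k\log n$ for odd $k$. The recent proofs of the hypergraph Moore bound \cite{BKN26,SH26b} remove the analogous logarithm for arbitrary hypergraphs. They produce short even covers, which do not by themselves give a strong refutation. Anderson, Manohar and Xu \cite{AMX26} study the complementary model of random scopes with adversarial literals.

Several of our tools are borrowed. Christiano \cite{Chr14} used a log-determinant to remove a logarithm from the regret of online learning over degree-$2$ pseudo-distributions. Reweighting pseudo-distributions by squares is a standard operation \cite{BKS17}. Our smoothing step is a Gaussian form of the entropy argument in global correlation rounding \cite{BRS11}, in the spirit of stochastic localization \cite{Eld13}. Lemma~\ref{lem:floor} adapts Szeg\H{o}'s inequality for monic polynomials on the circle. The Cauchy--Schwarz trick for odd arity goes back to \cite{FG01}. The reduction from CSPs to monomials by dominating polynomials follows \cite{AOW15,CDX26}.

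\paragraph{Organization.} Section~\ref{sec:tech} outlines the proof and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:refute} deduces Theorems~\ref{thm:random} and~\ref{thm:semi} from Theorem~\ref{thm:norm}, which is proved in Section~\ref{sec:norm}.

\section{Techniques}\label{sec:tech}

The Kikuchi method bounds the spectral norm of a matrix of dimension about $(n/\ell)^\ell$. Matrix concentration pays for the logarithm of this dimension, which is $\ell\log(n/\ell)$, whereas we can afford only $\ell$. On an arbitrary hypergraph the loss can be real for such matrices. For instance, among many small disjoint cliques, some will receive only positive signs. We therefore work directly with pseudo-expectations.

\paragraph{A potential of range $O(\ell)$.} Let $f_g$ be our polynomial with Gaussian coefficients $g$, and choose for each $g$ a pseudo-expectation under which $f_g$ is large. Our potential is the log-determinant of its moment matrix at level about $\ell$, divided by the dimension. After adding noise to the variables, the potential lies in an interval of length $O(\ell)$. Now average the moment matrix over $g$, given a noisy copy $z$ of $g$. The concavity of $\log\det$ shows that the total squared influence of the coordinates of $z$ on this matrix is $O(\ell)$.

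\paragraph{Small influence gives small value.} Let $p$ be the average of $|q|^2$ over an orthonormal basis of the polynomials of degree at most $\ell$. This is the normalized Christoffel polynomial. Gaussian integration by parts expresses the pseudo-expectation of $pf_g$ through derivatives of the moment matrix at level $\ell+t/2$. Passing to that level multiplies the dimension by about $(n/\ell)^{t/2}$. For even $t$ this gives the bound $\sqrt{\ell(n/\ell)^{t/2}}=\sqrt{m_t}$ at once.

\paragraph{Reweighting.} The weight $p$ might concentrate where $f_g$ is small. To prevent this, we first reweight by a product of $\ell$ factors that favor large $|f_g|$. Changing the factors one at a time, we show that for a typical intermediate product, $p$ must see a constant fraction of the value of $f_g$. The noise has to keep the determinant large even after reweighting, and for this we take it uniform on the complex unit circle.

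\paragraph{Odd arity.} After the Cauchy--Schwarz trick we must bound the trace of a product of two matrices, each linear in $z$. We split it according to the spectra of two positive operators and bound each piece by a second moment computation. No decomposition of the hypergraph by codegrees is needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

A \emph{pseudo-expectation of degree $K$ on $[-1,1]^n$}, for even $K$, is a linear functional $\pE$ on real polynomials of degree at most $K$ with $\pE1=1$, $\pE q^2\ge0$ and $\pE(1-x_i^2)q^2\ge0$ whenever the degrees permit. By Cauchy--Schwarz, every monomial has pseudo-expectation in $[-1,1]$. The norm $\sos\cdot$ is given by semidefinite programs, and can be computed to exponentially small error in time $n^{O(t\ell)}$. Note that $m_t\ge n$.

We write $M^*$ for the conjugate transpose, $\|M\|$ for the operator norm and $\|M\|_F$ for the Frobenius norm. Multiplying a block row by a block column gives
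\begin{equation}\label{eq:rowcol}
\Big\|\sum_eA_eB_e\Big\|_F^2\le\Big\|\sum_eA_eA_e^*\Big\|\sum_e\|B_e\|_F^2,
\qquad
\Big\|\sum_eB_eA_e\Big\|_F^2\le\Big\|\sum_eA_e^*A_e\Big\|\sum_e\|B_e\|_F^2 .
\end{equation}

\subsection{CSP}

In a \emph{$\rho$-random instance} with $m$ expected constraints, each $k$-subset of $[n]$ independently carries a constraint with probability $m/\binom nk$. Its scope is a uniformly random ordering of the subset, and its relation is drawn from $\rho$. This is the binomial model of \cite{CDX26}.

Assignments are encoded by indicators $x_{v,c}$ for $v\in[n]$ and $c\in D$. A \emph{pseudo-expectation for $\cI$} has $\pE1=1$, is nonnegative on squares, and vanishes on multiples of
\[
x_{v,c}^2-x_{v,c},\qquad x_{v,c}x_{v,c'}\ \ (c\ne c'),\qquad \textstyle\sum_cx_{v,c}-1 ,
\]
within its degree. It is in particular a pseudo-expectation on $[-1,1]^{n|D|}$.

For $Q:D^k\to\mathbb R$ and a scope $\sigma$, put $Q(x_\sigma)=\sum_yQ(y)\prod_jx_{\sigma(j),y_j}$. Thus $\Val_\cI$ is the average of $1_{R_i}(x_{\sigma_i})$. If $Q\ge Q'$ pointwise and $\pE$ has degree at least $2k$, then $\pE Q(x_\sigma)\ge\pE Q'(x_\sigma)$, since each monomial equals its square modulo the axioms.

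\subsection{Gaussian Tools}

We use the Efron--Stein inequality, and the fact that a $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$ \cite[Chapter~3]{BLM13}. We also need the standard second moment bound for the Gaussian divergence \cite[Section~1.3]{Nua06}.

\begin{lemma}\label{lem:div}
Let $z\sim N(0,\tau\,\mathrm{Id})$ with $\tau\le1$. For $e$ in some subset of the coordinates, let $A_e(z)$ be a smooth matrix-valued function that is bounded together with its derivatives. Then
\[
\E\Big\|\sum_ez_eA_e\Big\|_F^2\le2\E\Big[\sum_e\|A_e\|_F^2+\sum_{e,e'}\|\partial_{e'}A_e\|_F^2+\Big\|\sum_e\partial_eA_e\Big\|_F^2\Big].
\]
\end{lemma}

\begin{proof}
The operator $\partial_e^\dagger=z_e-\tau\partial_e$ is the adjoint of $\tau\partial_e$, and $\partial_e\partial^\dagger_{e'}=\partial^\dagger_{e'}\partial_e+1_{e=e'}$. Hence
\[
\E\Big\|\sum_e\partial_e^\dagger A_e\Big\|_F^2=\tau\sum_e\E\|A_e\|_F^2+\tau^2\sum_{e,e'}\E\langle\partial_{e'}A_e,\partial_eA_{e'}\rangle .
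\]
Bound the last sum by Cauchy--Schwarz, and use $\sum z_eA_e=\sum\partial_e^\dagger A_e+\tau\sum\partial_eA_e$.
\end{proof}

\section{Sum-of-Squares Refutation}\label{sec:refute}

In this section we assume Theorem~\ref{thm:norm}. Implicit constants depend only on $k$ and $|D|$. We apply that theorem to the $n|D|$ indicators, which changes $m_t$ by a constant factor.

\subsection{Concentration of Marginals}

\begin{lemma}\label{lem:conc}
Let $Y_1,Y_2,\dots$ be finitely many independent random polynomials, each either zero or a monomial of degree $t$ in the indicators. Suppose the expected number of nonzero $Y_i$ is at most $m$. With probability at least $1-2/n$,
\[
\sos{\sum_i(Y_i-\E Y_i)}=O(\sqrt{m\,m_t}).
\]
\end{lemma}

\begin{proof}
By symmetrization, the mean of the left side is at most $2\E\sos{\sum_i\xi_iY_i}$ for independent signs $\xi_i$. Apply Theorem~\ref{thm:norm} given the $Y_i$, and then Jensen's inequality. This bounds the mean by $O(\sqrt{m\,m_t})$.

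Replacing $Y_i$ by an independent copy $Y_i'$ changes the norm by at most $1_{Y_i\ne0}+1_{Y_i'\ne0}$. So the variance is at most $2m$ by Efron--Stein. Chebyshev's inequality and $m_t\ge n$ finish the proof.
\end{proof}

For $R\in\cR$, $T\in\binom{[k]}t$ and $c\in D^T$, let
\[
\Sigma_{R,T,c}:=\sum_{i:R_i=R}\ \prod_{j\in T}x_{\sigma_i(j),c_j}.
\]
There are $O(1)$ such polynomials. In both of our models each is a sum as in Lemma~\ref{lem:conc}. So with probability $1-O(1/n)$,
\begin{equation}\label{eq:conc}
\sos{\Sigma_{R,T,c}-\E\Sigma_{R,T,c}}=O(\sqrt{m\,m_t})\qquad\text{for all }R,T,c .
\end{equation}

\subsection{Dominating Polynomials}

\begin{lemma}\label{lem:dom}
For each relation $R$ there is a finite set $\cQ_R$ of functions $Q(y)=\sum_{T,c}Q_{T,c}1_{y_T=c}$ with $Q\ge1_R$, such that for every distribution $\mu$ on $D^k$,
\[
\min_{Q\in\cQ_R}\E_{y\sim\mu}Q(y)=\max\{\mu'(R):\mu'\text{ has the same $t$-wise marginals as }\mu\}.
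\]
\end{lemma}

\begin{proof}
The right side is a feasible and bounded linear program. Its dual minimizes $\E_\mu Q$ over the polyhedron of coefficient vectors with $Q\ge1_R$, which does not depend on $\mu$. The minimum is attained at every point of some minimal face. Choose one point from each minimal face.
\end{proof}

As there are finitely many relations on $D^k$, all the coefficients $Q_{T,c}$ are $O(1)$. If we choose $Q_R$ in the convex hull of $\cQ_R$ for each $R$, then in degree at least $2k$,
\begin{equation}\label{eq:dom}
\sum_i\pE\,1_{R_i}(x_{\sigma_i})\le\sum_{R,T,c}(Q_R)_{T,c}\,\pE\,\Sigma_{R,T,c}.
\end{equation}

\subsection{Refutation}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
By Lemma~\ref{lem:dom},
\[
\opt_t^*(\rho)=\max_\mu\min_{(Q_R)}\E_{y\sim\mu}\E_{R\sim\rho}Q_R(y),
\]
where each $Q_R$ ranges over the convex hull of $\cQ_R$. The minimax theorem gives a choice with $\bar Q:=\E_RQ_R\le\opt_t^*(\rho)$ pointwise. Combining \eqref{eq:dom} and \eqref{eq:conc},
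\[
\pE\Val_\cI\le\frac1m\sum_i\pE\,\bar Q(x_{\sigma_i})+O(\sqrt{m_t/m})\le\opt_t^*(\rho)+\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\lambda_c=\frac1n\sum_vx_{v,c}$, and let $\gamma=\sqrt{m_t/m}+1/n$. A uniform $t$-tuple has a repeated entry with probability $O(1/n)$. So $\E\Sigma_{R,T,c}$ is within $O(m/n)$ of $m\rho(R)\prod_{j\in T}\lambda_{c_j}$ in the norm $\sos\cdot$. By Chebyshev's inequality, the number of constraints is $m\pm\sqrt{mn}$ with probability at least $1-1/n$. Assume this and \eqref{eq:conc}.

Fix a distribution $\nu$ on $D$, and let $Q_R\in\cQ_R$ be a minimizer for $\mu=\nu^k$. The polynomial
\[
\Psi(\lambda)=\E_{R\sim\rho}\sum_{T,c}(Q_R)_{T,c}\prod_{j\in T}\lambda_{c_j}
\]
has $\Psi(\nu)\le\opt_t(\rho)$. Let $\pE$ have degree $K_0=\max(6t\ell,2k)$. By \eqref{eq:dom}, $\pE\Val_\cI\le\pE\Psi(\lambda)+O(\gamma)$.

Write $\prod_j\lambda_{c_j}-\prod_j\nu_{c_j}$ as a telescoping sum. Each term is some $\lambda_c-\nu_c$ times a polynomial whose coefficients have $\ell_1$ norm at most $1$. So Cauchy--Schwarz gives
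\begin{equation}\label{eq:fixednu}
\pE\Val_\cI\le\opt_t(\rho)+O(\gamma)+O\big((\pE\|\lambda-\nu\|_2^2)^{1/2}\big).
\end{equation}
This holds for all $\nu$ and all $\pE$ of degree $K_0$ simultaneously.

For an actual assignment, take $\nu=\lambda$, so that the last term vanishes. It therefore suffices for the algorithm to count the constraints and to check the $O(1)$ inequalities \eqref{eq:conc}. This proves the second claim.

Now let $\pE$ have degree $K_0+2s$. For $c\in D^s$, let $B_c=\lambda_{c_1}\cdots\lambda_{c_s}$, and let $\nu^c$ be the empirical distribution of $c_1,\dots,c_s$. Modulo the axioms, each $B_c$ is a sum of squares, $\sum_cB_c=1$, and
\[
\sum_cB_c\,\|\lambda-\nu^c\|_2^2=\frac{1-\|\lambda\|_2^2}{s}
\]
by the formula for the variance of a sample mean. Hence in degree $K_0$, $\pE$ is a mixture of the pseudo-expectations $\pE[B_c\,\cdot\,]/\pE[B_c]$ with weights $\pE[B_c]$. Apply \eqref{eq:fixednu} to each with $\nu=\nu^c$, and average. By Jensen's inequality,
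\[
\pE\Val_\cI\le\opt_t(\rho)+O(\gamma+s^{-1/2}).
\]
Take $s$ to be a large constant times $\eps^{-2}$.
\end{proof}

\section{Norm Bounds for Polynomials of Arbitrary Support}\label{sec:norm}

We now prove Theorem~\ref{thm:norm}. Assume $\|a\|_2=1$, and put
\[
h=\lfloor t/2\rfloor,\qquad d=(t+1)n/\ell .
\]
The notation $\lesssim$ hides factors depending only on $t$. Our target is the bound $\sqrt\ell\,d^{t/4}$.

Introduce $tn$ complex variables $u_{j,v}$, for $j\in[t]$ and $v\in[n]$. For $e\in E$, let
\[
\alpha_e=\prod_{j=1}^hu_{j,e_j},\qquad
\beta_e=\prod_{j=h+1}^{2h}u_{j,e_j},\qquad
\chi_e=\begin{cases}\bar\alpha_e\beta_e&t\text{ even},\\ \bar\alpha_e\beta_e\,u_{t,e_t}&t\text{ odd}.\end{cases}
\]
For $g\in\mathbb R^E$, let $f_g=\sum_ea_eg_e\chi_e$. Call a polynomial in $u,\bar u$ \emph{unmixed} if no variable occurs in it both with and without a bar. All powers of $f_g$ are unmixed.

\subsection{Moment Determinants}

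\begin{definition}
A \emph{pseudo-measure} of even degree $K$ is a linear functional $G$ on complex polynomials in $u,\bar u$ of degree at most $K$, such that $G[|q|^2]\ge0$ and $G[(1-|u_{j,v}|^2)|q|^2]\ge0$ whenever the degrees permit. It is \emph{normalized} if $G[1]=1$. We write $G\preceq H$ if $H-G$ is a pseudo-measure, and $(wG)[F]=G[wF]$.
\end{definition}

The form $G[\bar qq']$ is positive semidefinite, and multiplication by a monomial does not increase the associated norm. In particular $|G[\mu]|\le G[1]$ for every monomial $\mu$, so the normalized pseudo-measures form a compact set.

Let $L$ be normalized of degree $6t\ell$, and let $\phi$ have degree $t$. Cauchy--Schwarz for $\phi^{j-1}$ and $\phi^j\bar\phi$ shows that $j\mapsto L[|\phi|^{2j}]$ is log-convex. Hence
\begin{equation}\label{eq:holder}
L[|\phi|^{2j}]\le L[|\phi|^{2\ell}]^{j/\ell}\qquad(0\le j\le\ell).
\end{equation}
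If $w$ is a sum of terms $|\psi|^2$ with $\deg\psi\le t\ell$, then $wL$ is a pseudo-measure of degree $4t\ell$. We will apply such pseudo-measures only to products of two polynomials of degree at most $\ell+3h\le2t\ell$.

Let $\cP_r$ be the space of polynomials of degree at most $r$ in $u$ alone. Its dimension $N_r=\binom{tn+r}r$ satisfies
\begin{equation}\label{eq:dim}
N_{r+1}/N_r=1+tn/(r+1)\le d\qquad(r\ge\ell).
\end{equation}
For a linear functional $G$, let $X_r(G)$ be the matrix $(G[\bar\mu\mu'])$, indexed by the monomials of $\cP_r$. For a pseudo-measure, define
\[
\Phi_r(G):=\frac1{N_r}\log\det X_r(G).
\]
This is concave and monotone in $G$, and $\Phi_r(G)\le\log G[1]$ by Hadamard's inequality.

To get a lower bound, we add noise. Let $\eta$ have independent coordinates, uniform on the unit circle, and set
\[
(\cN L)[F]:=\E_\eta L\Big[F\Big(\frac{u+\eta}2\Big)\Big].
\]
In each coordinate, $1-|\frac{u+\eta}2|^2=\frac12(1-|u|^2)+\frac14|u-\eta|^2$. So $\cN L$ is again a normalized pseudo-measure of degree $6t\ell$.

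\begin{lemma}\label{lem:floor}
Let $w$ be a sum of terms $|\psi|^2$, each $\psi$ unmixed and of degree at most $t\ell$. For $r\le\ell+2h$,
\[
\Phi_r(w\,\cN L)\ge\log L[w(u/2)]-r\log4 .
\]
\end{lemma}

\begin{proof}
Order the monomials lexicographically. By Gram--Schmidt, the determinant is the product, over monomials $\mu\in\cP_r$, of the minimum of $\cN L[w|q|^2]$ over $q\in\cP_r$ with leading term $\mu$. So it suffices to show, for such $q$ and unmixed $\psi$, that
\begin{equation}\label{eq:szego}
\E_\eta L[|q(y)\psi(y)|^2]\ge4^{-\deg\mu}\,L[|\psi(u/2)|^2],\qquad\text{where }y=(u+\eta)/2 .
\end{equation}

Let $y_1$ be the first variable, and write $q=y_1^jq_1+(\text{lower powers of }y_1)$. Then $q_1$ does not involve $y_1$, and its leading term is $\mu/y_1^j$. Suppose $\psi$ does not involve $\bar y_1$; otherwise replace $\psi$ by $\bar\psi$. On the unit circle,
\[
Z=\eta_1^j\,\overline{q(y)}\,\psi(y)
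\]
is a polynomial in $\eta_1$ with no negative powers. Its constant term is $\E_{\eta_1}Z=2^{-j}\,\bar q_1\,\psi|_{\eta_1=0}$. Also $|Z|^2=|q\psi|^2$, and $\E_{\eta_1}|Z|^2-|\E_{\eta_1}Z|^2$ is an average of squares. Therefore
\[
\E_\eta L[|q\psi|^2]\ge4^{-j}\,\E_\eta L\big[|q_1\cdot\psi|_{\eta_1=0}|^2\big].
\]
Repeating this for each remaining variable in order gives \eqref{eq:szego}.
\end{proof}

When $X_\ell(G)$ is positive definite, let $p_G=\frac1{N_\ell}\sum_q|q|^2$, where $q$ runs over a $G$-orthonormal basis of $\cP_\ell$. For every linear functional $H$,
\begin{equation}\label{eq:christoffel}
H[p_G]=\frac1{N_\ell}\tr\big(X_\ell(G)^{-1}X_\ell(H)\big).
\end{equation}
Thus $G[p_G]=1$. If $H$ is a pseudo-measure, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\log H[p_G]\ge\Phi_\ell(H)-\Phi_\ell(G).
\end{equation}

\subsection{Small Influence via Smoothing}

Put $\kappa=5t+10$. Call a measurable family $G=(G(g))_{g\in\mathbb R^E}$ of pseudo-measures of degree $4t\ell$ \emph{admissible} if, for all $g$,
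\[
\log G(g)[1]\le\kappa\ell\qquad\text{and}\qquad\Phi_r(G(g))\ge-\kappa\ell\quad(\ell\le r\le\ell+2h).
\]
For $0<\tau<1$, let $z\sim N(0,\tau\,\mathrm{Id})$ and let $g=z+\sqrt{1-\tau}\,g'$, with $g'$ an independent standard Gaussian vector. Then $g$ is a standard Gaussian vector. Define
\[
G^\tau(z):=\E[G(g)\mid z].
\]
By concavity, $|\Phi_r(G^\tau(z))|\le\kappa\ell$ for the above values of $r$.

For fixed $\tau$, the matrix $X_r=X_r(G^\tau(z))$ is the convolution of a bounded function with a Gaussian, and its determinant is bounded below. So $X_r$, its inverse, its Cholesky factor and all their derivatives are bounded functions of $z$. This justifies the differentiations and integrations by parts below.

Write $\partial_e=\partial/\partial z_e$. Define the \emph{influences}
\[
I_e(G,\tau):=\sum_{r=\ell}^{\ell+2h}\frac1{N_r}\E_z\big\|X_r^{-1/2}(\partial_eX_r)X_r^{-1/2}\big\|_F^2,
\qquad I(G,\tau):=\sum_{e\in E}I_e(G,\tau).
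\]

\begin{lemma}\label{lem:influence}
If $G$ is admissible, then $\int_0^1I(G,\tau)\,d\tau\le4(2h+1)\kappa\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal D=\partial_\tau+\frac12\sum_e\partial_e^2$. The heat equation gives $\mathcal DX_r=0$, and $\frac d{d\tau}\E_zF=\E_z\mathcal DF$ for $F=\log\det X_r$. Moreover,
\[
\mathcal D\log\det X_r=\tr(X_r^{-1}\mathcal DX_r)-\frac12\sum_e\big\|X_r^{-1/2}(\partial_eX_r)X_r^{-1/2}\big\|_F^2 .
\]
So $I(G,\tau)=-2\frac d{d\tau}\sum_r\E_z\Phi_r(G^\tau(z))$. Each $\Phi_r$ stays in $[-\kappa\ell,\kappa\ell]$.
\end{proof}

\subsection{Large Correlation via Reweighting}

An \emph{admissible pair} consists of admissible families $G,H$ with $G(g)\preceq H(g)\preceq3G(g)$ for all $g$. Its correlation is
\[
\Corr_\tau(G,H):=\E_{z,g}\ H(g)\big[\,p_{G^\tau(z)}\,f_g\,\big].
\]
Let $V(g)$ be the maximum of $L[|f_g|^{2\ell}]^{1/2\ell}$ over normalized pseudo-measures $L$ of degree $6t\ell$. Let $V_0$ be a median of $V(g)$ for standard Gaussian $g$.

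\begin{proposition}\label{prop:lower}
Let $\delta=2^{-4t-10}$ and suppose $V_0>0$. There are $4\ell$ admissible pairs such that, for every $\tau$, the average of $|\Corr_\tau(G,H)|$ over these pairs is at least $\delta V_0$.
\end{proposition}

\begin{proof}
Choose $L_g$ with $L_g[|f_g|^{2\ell}]\ge\frac12V(g)^{2\ell}$. Taking the first suitable member of a fixed countable dense set makes the choice measurable. Put $\phi=f_g/\max(V(g),V_0)$, and
\[
w_j=(\delta+|\phi|^2)^j(1+|\phi|^2)^{\ell-j},\qquad G_j(g)=w_j\,\cN L_g\qquad(0\le j\le\ell).
\]
For $j<\ell$ and $\zeta\in\{1,-1,i,-i\}$, let
\[
w_j^\circ=(\delta+|\phi|^2)^j(1+|\phi|^2)^{\ell-j-1},\qquad
H_{j,\zeta}(g)=\big(w_j+w_j^\circ\,|1+\zeta\phi|^2\big)\,\cN L_g .
\]
Our pairs are $(G_j,H_{j,\zeta})$.

\emph{The pairs are admissible.} The identity $|1+\zeta\phi|^2+|1-\zeta\phi|^2=2(1+|\phi|^2)$ gives $G_j\preceq H_{j,\zeta}\preceq3G_j$. By the definition of $V$ and \eqref{eq:holder}, $\cN L_g[|\phi|^{2s}]\le1$ for $s\le\ell$. Hence $G_j(g)[1]\le2^\ell$.

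The weight $w_j$ is a monic polynomial of degree $\ell$ in $|\phi|^2$. Its coefficients are nonnegative, and its constant term is at least $\delta^\ell$. Since $\phi(u/2)=2^{-t}\phi(u)$, Lemma~\ref{lem:floor} gives
\begin{equation}\label{eq:twofloors}
\Phi_r(G_j(g))+r\log4\ \ge\
\begin{cases}\ell\log\delta&\text{for all }g,\\ -t\ell\log4-\log2&\text{if }V(g)\ge V_0.\end{cases}
\end{equation}
The first line, with $r\le(t+1)\ell$, shows that all the $G_j$ and $H_{j,\zeta}$ are admissible.

\emph{The potential drops slowly in $j$.} The second line of \eqref{eq:twofloors} applies with probability at least $1/2$. By concavity,
\[
\E_z\Phi_\ell(G_\ell^\tau)\ge\E_g\Phi_\ell(G_\ell)\ge\tfrac\ell2\log\delta-(t+1)\ell\log4-\log2 .
\]
On the other hand $\Phi_\ell(G_0^\tau)\le\ell\log2$. Write $p_j=p_{G_j^\tau(z)}$. Summing \eqref{eq:amgm} over $j$ gives
\[
\frac1\ell\sum_{j<\ell}\E_z\log G_{j+1}^\tau[p_j]\ge\frac12\log\delta-(t+2)\log4=\log(2\delta).
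\]
By Jensen's inequality,
\begin{equation}\label{eq:slow}
\frac1\ell\sum_{j<\ell}\E_{z,g}G_{j+1}(g)[p_j]\ge2\delta .
\end{equation}

\emph{A slow drop forces correlation.} We have $w_{j+1}=\delta w_j^\circ+|\phi|^2w_j^\circ$, and $w_j-w_j^\circ$ is a sum of squares. Also $f_g\bar\phi=\max(V(g),V_0)\,|\phi|^2$ and $\bar\phi=\frac14\sum_\zeta\zeta\,|1+\zeta\phi|^2$. Since $p_j$ is a sum of squares and $\sum_\zeta\zeta=0$,
\begin{align*}
G_{j+1}(g)[p_j]&\le\delta\,G_j(g)[p_j]+\frac1{V_0}\,\cN L_g\big[w_j^\circ\,\bar\phi\,f_g\,p_j\big]\\
&=\delta\,G_j(g)[p_j]+\frac1{4V_0}\sum_\zeta\zeta\,H_{j,\zeta}(g)[p_jf_g].
\end{align*}
The first term has expectation $\delta\,\E_zG_j^\tau[p_j]=\delta$. Average over $j$ and compare with \eqref{eq:slow}.
\end{proof}

The matching upper bound occupies the next two subsections.

\begin{proposition}\label{prop:upper}
Let $(G,H)$ be an admissible pair, let $\frac12\le\tau<1$, and let $I=I(G,\tau)+I(H,\tau)$. Then
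\[
|\Corr_\tau(G,H)|\lesssim d^{t/4}\sqrt{\ell+I}.
\]
\end{proposition}

\subsection{Warm-up: Even $t$}

We start with an identity that holds for both parities. From now on, $G$ and $H$ stand for $G^\tau(z)$ and $H^\tau(z)$. Write $p=p_G$ and $I_e=I_e(G,\tau)+I_e(H,\tau)$. Set
\[
Z_0=\E H[pf_z],\qquad Z_1=\sum_ea_e\E\,(\partial_eH)[p\chi_e],\qquad Z_2=\sum_ea_e\E H[(\partial_ep)\chi_e].
\]
Integration by parts in $g'$ gives $\E[g_eH(g)\mid z]=z_eH+(1-\tau)\partial_eH$. Hence $\Corr_\tau=Z_0+(1-\tau)Z_1$. Integration by parts in $z$ gives $Z_0=\tau(Z_1+Z_2)$. Therefore
\begin{equation}\label{eq:stein}
\Corr_\tau(G,H)=Z_1+\tau Z_2=Z_0/\tau-(1-\tau)Z_2 .
\end{equation}

To bound $Z_2$, let $X=X_\ell(G)$. Differentiating $X^{-1}$ in \eqref{eq:christoffel} gives
\[
H[(\partial_ep)\chi_e]=-\frac1{N_\ell}\tr\Big(X^{-1/2}(\partial_eX)X^{-1/2}\cdot X^{-1/2}X_\ell(\chi_eH)X^{-1/2}\Big).
\]
The second factor has operator norm at most $3$, because $H\preceq3G$ and $\chi_e$ is a monomial. So its Frobenius norm is at most $3\sqrt{N_\ell}$, and
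\begin{equation}\label{eq:Z2}
|Z_2|\le3\sum_e|a_e|\sqrt{I_e}\le3\sqrt I .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for even $t$]
Use $G$-orthonormal coordinates on $\cP_\ell$ and $H$-orthonormal coordinates on $\cP_{\ell+h}$. Let $M_\alpha,M_\beta:\cP_\ell\to\cP_{\ell+h}$ be multiplication by $\alpha_e$ and by $\beta_e$. Both have operator norm at most $\sqrt3$.

Let $\Delta_e$ be the matrix of the form $(\partial_eH)[\bar qq']$ on $\cP_{\ell+h}$. By \eqref{eq:dim}, $\E\|\Delta_e\|_F^2\le N_{\ell+h}I_e\le d^hN_\ell I_e$. Now
\[
\big|(\partial_eH)[p\chi_e]\big|=\frac1{N_\ell}\big|\tr(M_\alpha^*\Delta_eM_\beta)\big|\le\frac{3\|\Delta_e\|_F}{\sqrt{N_\ell}} .
\]
Hence $|Z_1|\le3d^{h/2}\sqrt I$. Conclude by \eqref{eq:stein} and \eqref{eq:Z2}.
\end{proof}

\subsection{Odd $t$}

Let $t=2h+1$, so $h\ge1$. By \eqref{eq:stein} and \eqref{eq:Z2} it suffices to bound $Z_0$. Group the tuples by their last entry:
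\[
E_v=\{e:e_t=v\},\qquad\omega_v=\sum_{e\in E_v}a_e^2,\qquad I_v=\sum_{e\in E_v}I_e .
\]
Discard the groups with $\omega_v=0$. For $e\in E_v$ put $b_e=a_e/\sqrt{\omega_v}$, and define
\[
f_v=\sum_{e\in E_v}b_ez_e\bar\alpha_e\beta_e,\qquad\cE_v=H\big[p_H\,|f_v|^2\big].
\]
Then $f_z=\sum_v\sqrt{\omega_v}\,u_{t,v}f_v$ and $\sum_v\omega_v=1$. We have $H[p]\le3$. Since $X_\ell(G)^{-1}\preceq3X_\ell(H)^{-1}$, \eqref{eq:christoffel} also gives $H[p|f_v|^2]\le3\cE_v$. Two applications of Cauchy--Schwarz yield
\begin{equation}\label{eq:cs}
|H[pf_z]|\le\sum_v\sqrt{\omega_v\,H[p]\,H[p|f_v|^2]}\le3\Big(\sum_v\cE_v\Big)^{1/2}.
\end{equation}

\paragraph{Orthonormal coordinates.} Fix $v$. Until the end of Lemma~\ref{lem:second}, the indices $e,e'$ range over $E_v$, so that $\sum_eb_e^2=1$. All inner products are those of $H$. We write $\nf M=\|M\|_F/\sqrt{N_\ell}$.

Let $X_r(H)=\Lambda_r^*\Lambda_r$ be the Cholesky factorization. Multiplying coefficient vectors by $\Lambda_r$ gives orthonormal coordinates on $\cP_r$. The matrix $\Gamma_{e,r}=(\partial_e\Lambda_r)\Lambda_r^{-1}$ is upper triangular with real diagonal, so $\|\Gamma_{e,r}\|_F\le\|\Gamma_{e,r}+\Gamma_{e,r}^*\|_F$. Also $\Gamma_{e,r}+\Gamma_{e,r}^*$ is unitarily equivalent to $X_r^{-1/2}(\partial_eX_r)X_r^{-1/2}$. By \eqref{eq:dim},
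\begin{equation}\label{eq:gamma}
\sum_e\E\nf{\Gamma_{e,r}}^2\le d^{\,r-\ell}I_v\qquad(\ell\le r\le\ell+2h).
\end{equation}

For a monomial $\mu\in\cP_h$ of degree $h$, let $P_\mu:\cP_\ell\to\cP_{\ell+h}$ and $U_\mu:\cP_{\ell+h}\to\cP_{\ell+2h}$ be multiplication by $\mu$ in these coordinates. Both are contractions. Each has the form $\Lambda_{r+h}M\Lambda_r^{-1}$ with $M$ independent of $z$, so
\begin{equation}\label{eq:dP}
\partial_eP_\mu=\Gamma_{e,\ell+h}P_\mu-P_\mu\Gamma_{e,\ell},\qquad
\partial_eU_\mu=\Gamma_{e,\ell+2h}U_\mu-U_\mu\Gamma_{e,\ell+h}.
\end{equation}
Define the following operators on $\cP_{\ell+h}$:
\[
F=\sum_eb_ez_e\,U_{\alpha_e}^*U_{\beta_e},\qquad
W=\sum_eb_ez_e\,P_{\alpha_e}P_{\beta_e}^*,
\]
\[
S_\alpha=\sum_eb_e^2P_{\alpha_e}P_{\alpha_e}^*,\qquad
S_\beta=\sum_eb_e^2P_{\beta_e}P_{\beta_e}^* .
\]
The spectra of $S_\alpha$ and $S_\beta$ lie in $[0,1]$. For $\theta>0$, let
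\[
W_\theta=\theta^2\,(\theta+S_\alpha)^{-1}\,W\,(\theta+S_\beta)^{-1}.
\]
Finally, put $\theta_j=2^jd^{1-h}$ and $J=\lceil(h-1)\log_2d\rceil$, so that $\theta_J\ge1$.

\begin{lemma}\label{lem:split}
For every $z$,
\[
\cE_v\le8\nf F\nf{W_{\theta_0}}+64\sum_{j=1}^J\theta_j^{-1}\nf{W_{\theta_j}}^2 .
\]
\end{lemma}

\begin{proof}
We have $\langle q,Fq'\rangle=H[\bar qf_vq']$. Thus $Fq'$ is the orthogonal projection of $f_vq'$ onto $\cP_{\ell+h}$, and $F^*q'$ is that of $\bar f_vq'$. With $q$ running over an orthonormal basis of $\cP_\ell$,
\[
\tr(FW)=\sum_eb_ez_e\sum_qH\big[\,\overline{\beta_eq}\,f_v\,\alpha_eq\,\big]=\sum_qH[|f_vq|^2]=N_\ell\,\cE_v .
\]
Projections and multiplications by monomials are contractions, so
\[
\|FS_\alpha^{1/2}\|_F^2=\sum_eb_e^2\|FP_{\alpha_e}\|_F^2\le\sum_eb_e^2\sum_qH[|f_v\alpha_eq|^2]\le N_\ell\,\cE_v .
\]
In the same way $\|F^*S_\beta^{1/2}\|_F^2\le N_\ell\,\cE_v$.

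Let $x$ run over an orthonormal eigenbasis of $S_\alpha$, and $y$ over one of $S_\beta$. Let $s_{xy}$ be the larger of the two eigenvalues. Write $F_{yx}=\langle y,Fx\rangle$ and $W_{xy}=\langle x,Wy\rangle$. The above bounds give
\[
N_\ell\,\cE_v=\sum_{x,y}F_{yx}W_{xy},\qquad\sum_{x,y}s_{xy}|F_{yx}|^2\le2N_\ell\,\cE_v .
\]
If $s_{xy}\le\theta$, then $|W_{xy}|\le4|(W_\theta)_{xy}|$. So the pairs with $s_{xy}\le\theta_0$ contribute at most $4\|F\|_F\|W_{\theta_0}\|_F$. Every other pair has $\theta_j/2<s_{xy}\le\theta_j$ for some $1\le j\le J$, and then
\[
|F_{yx}W_{xy}|\le\tfrac14s_{xy}|F_{yx}|^2+\frac{|W_{xy}|^2}{s_{xy}}\le\tfrac14s_{xy}|F_{yx}|^2+\frac{32}{\theta_j}|(W_{\theta_j})_{xy}|^2 .
\]
The first terms sum to at most $N_\ell\,\cE_v/2$. Move them to the left side.
\end{proof}

\begin{lemma}\label{lem:second}
For every $\theta>0$,
\[
\E\nf F^2\lesssim d^h+d^{2h}I_v\qquad\text{and}\qquad\E\nf{W_\theta}^2\lesssim1+(1+\theta d^h)I_v .
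\]
\end{lemma}

\begin{proof}
For $F$, apply Lemma~\ref{lem:div} with $A_e=b_eU_{\alpha_e}^*U_{\beta_e}$. We have $\sum_e\nf{A_e}^2\le N_{\ell+h}/N_\ell\le d^h$. By \eqref{eq:dP},
\[
\nf{\partial_{e'}A_e}\le2|b_e|\big(\nf{\Gamma_{e',\ell+2h}}+\nf{\Gamma_{e',\ell+h}}\big).
\]
By \eqref{eq:gamma} and Cauchy--Schwarz, both derivative terms in Lemma~\ref{lem:div} are $\lesssim d^{2h}I_v$ after division by $N_\ell$.

For $W_\theta$, let $Y_\alpha=(\theta+S_\alpha)^{-1}$ and $\tilde P_{\alpha_e}=\theta Y_\alpha P_{\alpha_e}$, and likewise for $\beta$. Then
\[
W_\theta=\sum_ez_eA_e,\qquad\text{where now }A_e=b_e\tilde P_{\alpha_e}\tilde P_{\beta_e}^* .
\]
Each $\tilde P$ is a contraction of rank at most $N_\ell$, and $\sum_eb_e^2\tilde P_{\alpha_e}\tilde P_{\alpha_e}^*=\theta^2Y_\alpha S_\alpha Y_\alpha$ has norm at most $\theta$. The same holds for $\beta$. Consequently
\begin{equation}\label{eq:frames}
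\sum_e\nf{A_e}^2\le1,\qquad\Big\|\sum_eA_eA_e^*\Big\|\le\theta,\qquad\Big\|\sum_eA_e^*A_e\Big\|\le\theta .
\end{equation}

We next differentiate in a direction $e'$. Write $\Gamma=\Gamma_{e',\ell+h}$ and $\gamma=\Gamma_{e',\ell}$, and drop the subscript $\alpha$ from $S$ and $Y$. By \eqref{eq:dP},
\[
\partial_{e'}S=\Gamma S+S\Gamma^*-S',\qquad\text{where }S'=\sum_eb_e^2P_{\alpha_e}(\gamma+\gamma^*)P_{\alpha_e}^* .
\]
Using $\partial_{e'}Y=-Y(\partial_{e'}S)Y$ and $\mathrm{Id}-SY=\theta Y$, we get
\[
\partial_{e'}\tilde P_{\alpha_e}=B_{\alpha,e'}\tilde P_{\alpha_e}-\tilde P_{\alpha_e}\gamma,
\qquad\text{where }B_{\alpha,e'}=\theta Y\Gamma-YS\Gamma^*+YS' .
\]
Note that $B_{\alpha,e'}$ does not depend on $e$. The operators $\theta Y$ and $YS$ are contractions. Since $\|YSY\|\le1/\theta$, \eqref{eq:rowcol} gives $\nf{YS'}^2\le4\nf\gamma^2/\theta$. Thus $\theta\nf{B_{\alpha,e'}}^2\lesssim\theta\nf\Gamma^2+\nf\gamma^2$. Define $B_{\beta,e'}$ in the same way. By \eqref{eq:gamma},
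\begin{equation}\label{eq:Xi}
\Xi:=\sum_{e'}\Big(\theta\nf{B_{\alpha,e'}}^2+\theta\nf{B_{\beta,e'}}^2+\nf{\Gamma_{e',\ell}}^2\Big)
\quad\text{satisfies}\quad\E\Xi\lesssim(1+\theta d^h)I_v .
\end{equation}

By the product rule,
\[
\partial_{e'}A_e=B_{\alpha,e'}A_e+A_eB_{\beta,e'}^*-b_e\tilde P_{\alpha_e}\big(\Gamma_{e',\ell}+\Gamma_{e',\ell}^*\big)\tilde P_{\beta_e}^* .
\]
For any matrix $B$, \eqref{eq:frames} bounds both $\sum_e\nf{BA_e}^2$ and $\sum_e\nf{A_eB^*}^2$ by $\theta\nf B^2$. Hence $\sum_{e,e'}\nf{\partial_{e'}A_e}^2\lesssim\Xi$.

For the terms with $e'=e$, \eqref{eq:rowcol} and \eqref{eq:frames} give
\[
\nf{\sum_eB_{\alpha,e}A_e}^2\le\theta\sum_e\nf{B_{\alpha,e}}^2,\qquad
\nf{\sum_eA_eB_{\beta,e}^*}^2\le\theta\sum_e\nf{B_{\beta,e}}^2 .
\]
The remaining sum has squared norm at most $4\sum_e\nf{\Gamma_{e,\ell}}^2$, by Cauchy--Schwarz. Hence $\nf{\sum_e\partial_eA_e}^2\lesssim\Xi$. Lemma~\ref{lem:div}, \eqref{eq:frames} and \eqref{eq:Xi} complete the proof.
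\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for odd $t$]
There are at most $n\le\ell d$ groups, and $\sum_vI_v\le I$. Sum Lemma~\ref{lem:second} over $v$. Since $h+1\le2h$ and $\theta_0d^h=d$,
\[
\sum_v\E\nf F^2\lesssim d^{2h}(\ell+I),\qquad\sum_v\E\nf{W_{\theta_0}}^2\lesssim d\,(\ell+I).
\]
Since $\sum_{j\ge1}\theta_j^{-1}\le d^{h-1}$ and $J\lesssim\sqrt d$,
\[
\sum_v\sum_{j=1}^J\theta_j^{-1}\E\nf{W_{\theta_j}}^2\lesssim(n+I)\,d^{h-1}+Jd^hI\lesssim d^{h+1/2}(\ell+I).
\]
Lemma~\ref{lem:split} and Cauchy--Schwarz now give $\sum_v\E\cE_v\lesssim d^{h+1/2}(\ell+I)$. By \eqref{eq:cs}, $|Z_0|\lesssim d^{t/4}\sqrt{\ell+I}$. Conclude by \eqref{eq:stein} and \eqref{eq:Z2}, using $\tau\ge\frac12$.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Apply Proposition~\ref{prop:upper} to the pairs from Proposition~\ref{prop:lower}, and average over $\tau\in[\frac12,1)$. For each pair, the average of $I$ is $\lesssim\ell$ by Lemma~\ref{lem:influence}. So Jensen's inequality gives
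\[
V_0\lesssim d^{t/4}\sqrt\ell\lesssim\sqrt{m_t}.
\]

Let $\varphi(g)=\sos{\sum_ea_eg_ex_{e_1}\cdots x_{e_t}}$. Substituting $u_{j,v}=\bar u_{j,v}=x_v$ turns a pseudo-expectation on $[-1,1]^n$ into a normalized pseudo-measure of the same degree. So Cauchy--Schwarz and \eqref{eq:holder} give $\varphi(g)\le V(g)$. In particular, $\varphi(g)\le V_0$ with probability at least $\frac12$.

Since $\|a\|_2=1$ and monomials have pseudo-expectation in $[-1,1]$, the function $\varphi$ is $1$-Lipschitz. Its variance is therefore at most $1$, and Chebyshev's inequality gives $\E\varphi(g)\le V_0+2\lesssim\sqrt{m_t}$. This proves the Gaussian case.

For signs, write $g_e=\xi_e|g_e|$ and average over the $|g_e|$. As $\varphi$ is a seminorm, $\E\varphi(\xi)\le\sqrt{\pi/2}\;\E\varphi(g)$.
\end{proof}

\end{document}
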